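\documentclass[review,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{known}{Proposition}
\newtheorem{prop}{Proposition}
\renewcommand{\theprop}{\Alph{prop}}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{All KdV-type multi-component decompositions of the potential BKP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao and Lou found coupled KdV-type decompositions of the potential BKP equations of orders five, seven and nine, and conjectured that such decompositions exist at every order. We determine all decompositions of the potential BKP equation by systems $U_y=\Lambda U_{xxx}+U*U_x$. The number of components, the bilinear product and the dispersion matrix are arbitrary, and the matrix may be singular or non-diagonalizable. Once the components that do not affect the potential are removed, only the Sawada--Kotera reduction, the vector KdV family and the vector Hirota--Satsuma family remain. The last one is absent from the multi-component lists of Hao and Lou. Both vector families extend to the whole hierarchy by closed formulas, which proves the conjecture.
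\end{abstract}

\maketitle

\section{Introduction}

Solutions of a (2+1)-dimensional equation can often be assembled from two commuting (1+1)-dimensional flows. Hao and Lou \cite{HL1,HL2,HL3} studied such decompositions for the potential B-type Kadomtsev--Petviashvili (pBKP) equation \cite{DJKM,KD}
\begin{equation}\label{pbkp}
w_{xt}=5w_{yy}-(u_{x4}+15uu_{xx}+15u^3-15uw_y-5w_{xxy})_x,\qquad u=w_x,
\end{equation}
where $u_{xj}=\partial^ju$ and $\partial=\partial_x$. We use the pBKP hierarchy in Lax form. Its equation of odd order $m$ is the compatibility condition of
\begin{equation}\label{lax}
\psi_y=(\partial^3+3u\partial)\psi,\qquad \psi_{t_m}=3^{(m-1)/2}B_m\psi,
\end{equation}
where $B_m=\partial^m+\cdots$ is a homogeneous differential operator without zeroth-order term. Equation \eqref{pbkp} is the case $t=t_5$, with
\[
B_5=\partial^5+5u\partial^3+5u_x\partial^2+\tfrac53(2u_{xx}+3u^2+w_y)\partial .
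\]

The multi-component decompositions of \cite{HL2} were obtained by direct calculation for $m=5,7,9$. That paper conjectures their existence for all $m$ and asks for more general ones. Our main result, Proposition~\ref{B}, gives the complete list of those of Korteweg--de Vries (KdV) type.

Many individual reductions of BKP are known, among them symmetry constraints \cite{Cheng,LW}, the hierarchies of type D \cite{LWZ} and the embedding of KdV tau-functions \cite{Alex}. There are also classifications of integrable coupled systems under structural assumptions. Svinolupov \cite{Svi} takes the dispersion matrix to be the identity. Sokolov, Tsuchida and Wolf \cite{SW,TW} treat one scalar and one vector with orthogonal invariance. Mikhailov, Novikov and Wang \cite{MNW} treat two components. We assume none of these, and use equation \eqref{pbkp} in their place. The systems that come out occur in \cite{SW,TW} as (1+1)-dimensional equations. What we prove is that they decompose every pBKP flow and that the list is complete.

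Section 2 recalls the known decompositions. Section 3 constructs the decompositions of all orders, proves completeness and applies it to linear superposition. Section 4 discusses what remains open.

\section{Known decompositions and linear superposition solutions of the pBKP hierarchy}

We set the free constants of \cite{HL1,HL2} to zero. For a vector $q=(q_1,\dots,q_n)$ we write $Q=\ip qq=\sum q_i^2$.

\begin{known}[\cite{HL1}]\label{k1}
Each of the equations
\[
w_y=0,\qquad w_y=u_{xx}+3u^2,\qquad w_y=u_{xx}+\tfrac32u^2,\qquad w_y=-\tfrac12u_{xx}-\tfrac32u^2
\]
has commuting local flows under which $w$ solves the pBKP equations of orders $5$, $7$ and $9$.
\end{known}

In the first case \eqref{pbkp} becomes the Sawada--Kotera (SK) equation.

\begin{known}[\cite{HL2}]\label{k2}
The system $w_y=u_{xx}+\frac32u^2+Q$, $q_y=(q_{xx}+3uq)_x$ has the same property at orders $5$ and $7$ for all $n$, and at order $9$ for $n=1$. The sum $w=w_1+w_2$ of two solutions of $w_{iy}=w_{ix3}+3w_{ix}^2$ has it at all three orders.
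\end{known}

Neither proposition is used in the proofs below.

\section{KdV-type multi-component decompositions of the pBKP hierarchy}

Two families, each defined for all $n\ge0$, will account for every decomposition other than SK.

\medskip\noindent\textbf{System I.} The vector, or Jordan, KdV system \cite{Svi,SW}
\[
w_y=u_{xx}+\tfrac32u^2+Q,\qquad q_y=q_{x3}+3(uq)_x .
\]
\textbf{System II.} The vector Hirota--Satsuma system \cite{HS,SW,TW}
\[
w_y=-\tfrac12u_{xx}-\tfrac32u^2+Q,\qquad q_y=q_{x3}+3uq_x .
\]

\subsection{Multi-component decompositions of the pBKP equations of all orders}

Let $\varepsilon=1$ for System I and $\varepsilon=2$ for System II. Put
\[
T=\partial^3+\varepsilon\Big(u\partial+\partial u+\frac23\sum_{i=1}^nq_i\partial^{-1}q_i\Big),
\]
where products are compositions of operators. Define $L=\partial+u\partial^{-1}+\cdots$, its differential parts $B_m=(L^m)_+$, and operators $E_m$ by
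\[
\text{I:}\quad L^2=\partial^{-1}T,\quad E_m=-B_m^*;\qquad\qquad
\text{II:}\quad L^4=T\partial,\quad E_m=B_m .
\]
Here $^*$ is the formal adjoint, and $\res$ will denote the coefficient of $\partial^{-1}$. Skew-adjoint operators of the form $T$ appear in \cite{DKV}, and for $n=1$ the operator $\partial^{-1}T$ is of type D \cite{LWZ}. The next proof follows the usual method for constrained hierarchies \cite{Cheng,Dickey}.

\begin{prop}\label{A}
For either value of $\varepsilon$ and every $n\ge0$, the local flows
\begin{equation}\label{flows}
w_{t_m}=3^{(m-1)/2}\res L^m,\qquad q_{t_m}=3^{(m-1)/2}E_m(q),\qquad m=1,3,5,\dots,
\end{equation}
commute. The flow $\partial_y=\frac13\partial_{t_3}$ is System I or II respectively, and $w$ solves every equation of the pBKP hierarchy.
\end{prop}

\begin{proof}
Write $\partial_m=3^{-(m-1)/2}\partial_{t_m}$. Since $T^*=-T$, we have $(L^{2\varepsilon})^*=\partial L^{2\varepsilon}\partial^{-1}$. Monic roots are unique, so $L^*=-\partial L\partial^{-1}$. For odd $m$ the operator $L^m\partial^{-1}$ is therefore self-adjoint and has no residue. Hence $B_m$ has no zeroth-order term and $B_m^*=-\partial B_m\partial^{-1}$.

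The skew-adjoint operator $R_m=E_mT+TE_m^*$ thus equals $\partial[B_m,L^2]$ in case I and $[B_m,L^4]\partial^{-1}$ in case II. Put $\rho=(\res L^m)_x$. Then $[B_m,L^k]=[L^k,(L^m)_-]=k\rho\,\partial^{k-2}+\cdots$, so $R_m=2\varepsilon\rho\,\partial+\cdots$. Skew-adjointness and the identity $(E_mq_i\partial^{-1}q_i)_-=E_m(q_i)\partial^{-1}q_i$ give
\[
(R_m)_+=\varepsilon(\rho\partial+\partial\rho),\qquad
(R_m)_-=\frac{2\varepsilon}3\sum_i\big(E_m(q_i)\partial^{-1}q_i+q_i\partial^{-1}E_m(q_i)\big).
\]
So \eqref{flows} gives $\partial_mT=R_m$, that is, $\partial_mL=[B_m,L]$.

These Lax equations imply $\partial_kB_m-\partial_mB_k=[B_k,B_m]$ \cite{Dickey}, and the same relation follows for the $E_m$. Hence the flows commute on $L$, $u$ and $q$. The differential polynomial $\partial_k\res L^m-\partial_m\res L^k$ has zero $x$-derivative and no constant term, so they commute on $w$ too. Since $B_3=\partial^3+3u\partial$, the relations with $k=3$ are the compatibility conditions of \eqref{lax}.

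Finally, $E_3(q)$ is the stated right-hand side of $q_y$. The coefficient of $\partial$ in $R_3$ is $2u_{x3}+6uu_x+2Q_x$ in case I and $-2u_{x3}-12uu_x+4Q_x$ in case II. It equals $2\varepsilon u_y$, which gives the stated $w_y$.
\end{proof}

For example, the decomposition of \eqref{pbkp} by System II is completed by
\begin{align*}
w_t&=-\tfrac94(u_{x4}+10uu_{xx}+5u_x^2+10u^3)+15\ip q{q_{xx}+uq},\\
q_t&=9q_{x5}+45(uq_{xx})_x+\tfrac{15}2(3u_{xx}+3u^2+2Q)q_x .
\end{align*}

\subsection{Classification of the decompositions of the fifth-order pBKP equation}

Let $U$ take values in a finite-dimensional complex vector space $V$. Let $\Lambda$ be any linear operator on $V$, let $*$ be any bilinear product, and let $\ell\ne0$ be a linear form. A \emph{KdV-type decomposition} is a system
\begin{equation}\label{dec}
U_y=\Lambda U_{x3}+U*U_x,\quad U_t=G,\qquad w_x=u=\ell(U),\quad w_y=F,\quad w_t=H,
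\end{equation}
where $F,G,H$ are polynomials in $U,U_x,\dots$ with constant coefficients. We require that all mixed derivatives agree, and that \eqref{pbkp} holds, identically in these variables.

Give $U$ weight $2$ and $\partial$ weight $1$. The parts of $F,H,G$ of weights $4,6,7$ satisfy the same requirements, and passing to them changes $F$ only by a constant. We therefore take $F,H,G$ to be homogeneous.

\begin{prop}\label{B}
In every KdV-type decomposition, either $w_y=0$ and $u$ solves the SK equation, or there are linearly independent linear forms $q_1,\dots,q_n$ in $U$, $n\ge0$, such that $(w,q)$ satisfies System I or System II together with its flow $t=t_5$ from \eqref{flows}. The forms $u,q_1,\dots,q_n$ are also independent, except in System I with $n=1$ and $Q=\frac32u^2$.
\end{prop}

The remaining components of $U$ never enter the equations for $w$ and $q$. The exceptional case is the second equation of Proposition~\ref{k1}, and $n=0$ gives the third and fourth. The proof occupies the next three subsections.

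\subsection{Quadratic terms and the admissible dispersions}

Write $G=MU_{x5}+\cdots$. The linear terms of $U_{yt}=U_{ty}$ and of \eqref{pbkp} give $[M,\Lambda]=0$ and $\ell M=\ell(5\Lambda^2+5\Lambda-1)$. Thus we may write
\[
\Lambda=1-3S,\qquad M=9-45S+45S^2+45N,\qquad [S,N]=0,\qquad \ell N=0 .
\]
Put $\ell_j=\ell S^j$, $r=\ell_1(U)$ and $\theta=\ell\otimes\ell$. On multilinear forms, $S_i$ and $N_i$ denote composition with $S$ and $N$ in the $i$th argument. Since $u_y=F_x$,
\[
F=u_{xx}-3r_{xx}-\tfrac32\beta(U,U)
\]
for a symmetric form $\beta$. By \eqref{pbkp}, $F_y$ is a total $x$-derivative. Hence so is $\beta(U,\Lambda U_{x3})$, which means
\begin{equation}\label{Sb}
S_1\beta=S_2\beta .
\end{equation}

We use the Gelfand--Dickey symbolic method, as in \cite{SaW}. The symbol of a quadratic differential polynomial is the coefficient of $e^{(k_1+k_2)x}$ in its value at $U=v_1e^{k_1x}+v_2e^{k_2x}$, regarded as a bilinear form in $v_1,v_2$. By homogeneity we put $k_1+k_2=1$, so symbols are polynomials in $k_1$. Let $\kappa=k_1k_2$. The linear $y$- and $t$-flows multiply symbols by $1-3\chi$ and $9+45(P-\chi+\chi^2)$, where
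\begin{align*}
\chi&=\kappa+k_1^3S_1+k_2^3S_2,\\
P&=\kappa(k_1^2S_1-k_2^2S_2)^2+\kappa^2(k_1S_1+k_2S_2)+k_1^5N_1+k_2^5N_2 .
\end{align*}

Let $-3f_j$ and $45g_j$ be the symbols of the quadratic parts of $\ell_j(U_y)$ and $\ell_j(U_t)$. Then $f_0=\beta$, $\deg f_j\le1$ and $\deg g_j\le3$. The quadratic terms of $\ell_j(U_{yt}-U_{ty})=0$ read
\[
g_{j+1}-\chi g_j+(P-\chi+\chi^2)f_j+f_{j+1}-f_{j+2}=0 .
\]
Set $h_j=(\chi-1)f_j+f_{j+1}-g_j$. This relation and the quadratic terms of \eqref{pbkp} become, respectively,
\begin{equation}\label{rec}
h_{j+1}=\chi h_j+Pf_j,\qquad h_0=(k_1^2S_1+k_2^2S_2)\theta .
\end{equation}
Writing $[k_1^d]$ for the coefficient of $k_1^d$, we also have from the definition
\begin{equation}\label{deg}
\deg h_j\le4,\qquad [k_1^4]h_j=(S_1-S_2)[k_1]f_j .
\end{equation}
By \eqref{Sb} and $(k_1^2-k_2^2)^2=1-4\kappa$,
\begin{equation}\label{h1}
h_1=\chi h_0+\kappa\big((1-4\kappa)S_1^2+\kappa S_1\big)\beta+(k_1^5N_1+k_2^5N_2)\beta .
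\end{equation}

\begin{lemma}\label{L1}
We have $N_1\beta=N_2\beta$. Moreover, either $\ell_1$ is a multiple of $\ell$, or $\ell_1\neq0$ and $\ell_2=0$.
\end{lemma}

\begin{proof}
The coefficient of $k_1^5$ in \eqref{h1} must vanish, so
\[
(S_1^2-S_2^2)\theta+(N_1-N_2)\beta=0 .
\]
Applying $S_1-S_2$ gives $\ell_3\otimes\ell-\ell_2\otimes\ell_1-\ell_1\otimes\ell_2+\ell\otimes\ell_3=0$. Restricting to $\ker\ell$, we see that $\ell_1$ or $\ell_2$ is a multiple of $\ell$. In both cases $\ell_2=\sigma^2\ell$ for some number $\sigma$, and so $N_1\beta=N_2\beta$.

Suppose that $\sigma\ne0$ and that $\ell,\ell_1$ are independent. Then $\ell=\ell_++\ell_-$ with $\ell_\pm\neq0$, $\ell_\pm S=\pm\sigma\ell_\pm$ and $\ell_\pm N=0$. Since $h_2=\sigma^2h_0$,
\[
(\chi^2-\sigma^2)h_0+P(\chi\beta+f_1)=0 .
\]
Project this onto the generalized eigenspace of $(S_1,S_2)$ for $(\sigma,-\sigma)$. There the leading coefficient $-(S_1-S_2)^2$ of $P$ is invertible, so division by $P$ has a unique remainder. The projection of $h_0$ is $\sigma\xi\,\ell_+\otimes\ell_-$ with $\xi=k_1-k_2$, and on $\ell_+\otimes\ell_-$ the operators are the scalars
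\[
4\chi=1+3\sigma\xi-\xi^2+\sigma\xi^3,\qquad
16P=(1-\xi^2)\big(\sigma^2(1+\xi^2)^2+\sigma\xi(1-\xi^2)\big).
\]
Hence this scalar polynomial $P$ divides $\xi(\chi^2-\sigma^2)$. It does not vanish at $\xi=0$, so the terms in $\xi^6$ force $\chi^2-\sigma^2=-P$. The terms in $\xi$ then give $6\sigma=-\sigma$, a contradiction.
\end{proof}

\begin{lemma}\label{L2}
If $\ell_1=\sigma\ell$, then
\begin{equation}\label{F}
F=\lambda u_{xx}+bu^2+\ip qq,\qquad (\lambda,b)=(1,\tfrac32),\ (-\tfrac12,-\tfrac32)\ \text{or}\ (0,0),
\end{equation}
where the $q_i$ are independent linear forms with $q_iS=q_iN=0$.
\end{lemma}

\begin{proof}
Put $\lambda=1-3\sigma$. Since $h_1=\sigma h_0$, equation \eqref{h1} becomes
\[
\lambda\sigma\kappa(1-2\kappa)\theta+\kappa\big((1-4\kappa)S_1^2+\kappa S_1\big)\beta+(1-5\kappa+5\kappa^2)N_1\beta=0 .
\]
The successive powers of $\kappa$ give $N_1\beta=0$, $S_1^2\beta=-\lambda\sigma\theta$ and $S_1\beta=-2\lambda\sigma\theta$. The last two imply $\lambda\sigma(1-2\sigma)=0$, which gives the three values of $\lambda$. With the stated $b$, the symmetric form $-\frac32\beta-b\theta$ is annihilated by $S_1$ and $N_1$. Diagonalizing it gives the $q_i$.
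\end{proof}

\subsection{Exclusion of a Jordan block}

The other case of Lemma~\ref{L1} requires three interacting waves.

\begin{lemma}\label{L3}
The case $\ell_1\ne0$, $\ell_2=0$ does not occur.
\end{lemma}

\begin{proof}
Suppose it does. Write $f_1=k_1A+k_2A^{\mathsf T}-\theta$, where $A$ is a bilinear form and $A^{\mathsf T}$ is its transpose. With $D=\frac13(\partial^3-\partial_y)$ we have $Du=r_{x3}+\frac12\beta(U,U)_x$ and $Dr=A(U_x,U)-uu_x$. Therefore
\begin{equation}\label{DD}
D^2u+(uu_x)_{x3}=A(U_x,U)_{x3}+\tfrac12D\beta(U,U)_x .
\end{equation}
We shall find a pole on the right of \eqref{DD} that is absent on the left.

\emph{Step 1: the forms $A$ and $\beta$.} Let $V_0$ be the joint generalized kernel of $S$ and $N$, and let $V'$ be the sum of the other joint generalized eigenspaces. Then $\ell$ vanishes on $V'$. By \eqref{Sb} and Lemma~\ref{L1}, $\beta(V_0,V')=0$. On $V_0\times V'$ the equation $h_2=0$ thus reduces to $Pf_1=0$. When numbers are substituted for $S_i,N_i$, the polynomial $P$ vanishes identically only if all four are zero, as its lowest terms at $k_1=0$ and at $k_2=0$ show. So $P$ is injective on this block, and $A(V_0,V')=A(V',V_0)=0$.

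Now restrict all forms to $V_0\times V_0$. Let $\mathcal N$ be the module generated by $\theta,\beta,A,A^{\mathsf T}$ under $S_1,S_2,N_1,N_2$, and let $\mathfrak m$ be the nilpotent ideal generated by these operators. Write $\equiv$ for equality modulo $\mathfrak m^2\mathcal N$, and put
\[
\nu=N_1\beta=N_2\beta,\qquad Z=S_1\beta-(S_1+S_2)\theta+S_2A+S_1A^{\mathsf T}.
\]
Equations \eqref{rec} give
\begin{gather*}
h_1\equiv\kappa h_0+\kappa^2S_1\beta+(k_1^5+k_2^5)\nu,\\
0\equiv\kappa h_1+\big(\kappa^2(k_1S_1+k_2S_2)+k_1^5N_1+k_2^5N_2\big)(k_1A+k_2A^{\mathsf T}-\theta).
\end{gather*}
Expanding the second line to first order at $k_2=0$ and at $k_1=0$, we get $N_1A\equiv N_2A^{\mathsf T}\equiv0$ and $N_1A^{\mathsf T}\equiv N_2A\equiv-\nu$. After division by $\kappa^2$ that line becomes
\[
k_1^2(S_1A-\nu)+k_2^2(S_2A^{\mathsf T}-\nu)+k_1k_2(Z+\nu)\equiv0 .
\]
All three brackets vanish. Condition \eqref{deg} for $j=1$ then reads $Z+3\nu\equiv0$. Hence $\nu\equiv0$ and
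\begin{equation}\label{gr}
N_i\mathcal N\equiv0,\qquad S_1A\equiv S_2A^{\mathsf T}\equiv Z\equiv0 .
\end{equation}
Applying $S_1-S_2$ to $Z$ gives $S_2^2A-S_1^2A^{\mathsf T}\in\mathfrak m^3\mathcal N$. So $\mathfrak m^2\mathcal N$ is spanned modulo $\mathfrak m^3\mathcal N$ by $S_1S_2\theta$ and $S_1^2A^{\mathsf T}$, and $\mathfrak m$ maps both into $\mathfrak m^4\mathcal N$. By nilpotency,
\begin{equation}\label{m3}
\mathfrak m^3\mathcal N=0,\qquad \mathfrak m^2\mathcal N=\operatorname{span}\{S_1S_2\theta,\ S_1^2A^{\mathsf T}\}.
\end{equation}

Choose $v_0\in V_0$ with $\ell_1(v_0)=1$, and put $a_j=S^{j+1}v_0$ for $j\ge0$. Then $\ell(a_0)=1$ and $\ell(a_j)=0$ for $j\ge1$. A form in $\mathfrak m^2\mathcal N$ vanishes when one argument is some $a_j$. Thus \eqref{gr} and \eqref{m3} give the following identities between linear forms on $V$:
\begin{equation}\label{facts}
\begin{gathered}
A(S\,\cdot,a_j)=0,\qquad A(\cdot,a_{j+2})=0,\qquad A(a_{j+1},\cdot)=0,\\
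A(\cdot,a_1)+\beta(\cdot,a_1)=\ell_1,\qquad A(a_0,\cdot)\in\operatorname{span}\{\ell_1,A(\cdot,a_1)\}.
\end{gathered}
\end{equation}
The fourth is $Z(\cdot,a_0)=0$, and the fifth follows from $S_1A\in\mathfrak m^2\mathcal N$. Let $W$ be the span of the vectors $S^iN^ja_0$. On $W$ we have $\ell_1=0$, $A=0$ and $\beta=\beta_0\theta$ for a number $\beta_0$.

\emph{Step 2: three waves.} From now on $k_1,k_2,k_3$ are independent variables. Put
\[
k_I=\sum_{i\in I}k_i,\qquad K=k_{123},\qquad \Pi=k_{12}k_{13}k_{23}.
\]
For $v_i\in W$ let $\phi_i=\epsilon_i\exp(k_ix+k_i^3\Lambda y+k_i^5Mt)v_i$, where the $\epsilon_i$ are commuting parameters with $\epsilon_i^2=0$. Seek a solution
\[
U=\sum_i\phi_i+\sum_{i<j}c(k_i,k_j)(\phi_i,\phi_j)+c^{(3)}(\phi_1,\phi_2,\phi_3),
\]
with $V$-valued multilinear maps $c,c^{(3)}$ that are rational in the $k_i$. The $y$-equation determines them uniquely. Indeed, the operators to be inverted have eigenvalues $\sum_{i\in I}k_i^3-\lambda'k_I^3\not\equiv0$, where $|I|\ge2$ and $\lambda'$ is an eigenvalue of $\Lambda$. The residual $U_t-G$ has the same form, has no one-wave terms and solves the linearized $y$-equation. By the same invertibility it vanishes. Hence $u$ and $F$ satisfy the $x$-derivative of \eqref{pbkp}.

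On $W$ the operators $S_i,N_i$ annihilate all tensor powers of $\ell$. The equations for $Dr$ and $Du$ therefore give
\begin{equation}\label{two}
\ell_1c=-\frac{\theta}{k_1k_2},\qquad \ell c=\Big(\frac{\beta_0}{k_1k_2}-\frac{k_{12}^2}{k_1^2k_2^2}\Big)\theta .
\end{equation}
The nonlinear three-wave terms of the differentiated equation \eqref{pbkp} are thus $\ell^{\otimes3}$ times a Laurent polynomial in $k_1,k_2,k_3$. Its linear part acts on $\ell c^{(3)}$ by
\[
9K\sum k_i^5-5\Big(\sum k_i^3\Big)^2-5K^3\sum k_i^3+K^6=45k_1k_2k_3\Pi,
\]
plus nilpotent terms that annihilate $\ell^{\otimes3}$. So $\Pi\,\ell c^{(3)}$ is $\ell^{\otimes3}$ times a Laurent polynomial. Since $D$ acts on three-wave terms by $\Pi+\sum k_i^3S_i$, the three-wave term on the left of \eqref{DD} is $R\,\ell^{\otimes3}$, where $R$ is a Laurent polynomial.

Define the following functions of $(k_1,k_2)$:
\[
c_{ij}=c(a_i,a_j),\qquad A_{ijl}=A(c_{ij},a_l),\qquad \beta_{ijl}=\beta(c_{ij},a_l).
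\]
They are unchanged when $(i,k_1)$ and $(j,k_2)$ are exchanged. The equation $DU=SU_{x3}-\frac13U*U_x$, with \eqref{Sb} and \eqref{facts}, shows that both
\begin{equation}\label{lin}
\begin{gathered}
k_1k_2k_{12}A_{ijl}+k_1^3A_{i+1,j,l}+k_2^3A_{i,j+1,l},\\
k_1k_2k_{12}\beta_{ijl}+k_1^3\beta_{i+1,j,l}+k_2^3\beta_{i,j+1,l}-k_{12}^3\beta_{i,j,l+1}
\end{gathered}
\end{equation}
are linear forms in $k_1,k_2$. Summing over the cyclic permutations of $(i,k_1),(j,k_2),(l,k_3)$, put
\[
\mathcal A_{ijl}=\sum_{\rm cyc}\big(k_{12}A_{ijl}+k_3A(a_l,c_{ij})\big),\qquad \mathcal B_{ijl}=\sum_{\rm cyc}\beta_{ijl}.
\]
Then \eqref{DD}, evaluated on $(a_i,a_j,a_l)$, is
\begin{equation}\label{three}
K^2\mathcal A_{ijl}+\Pi\mathcal B_{ijl}+k_1^3\mathcal B_{i+1,j,l}+k_2^3\mathcal B_{i,j+1,l}+k_3^3\mathcal B_{i,j,l+1}
=\begin{cases}R/K,&i=j=l=0,\\0,&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 3: descending induction.} Let $p\ge1$, and suppose that $A_{ijl}=\beta_{ijl}=0$ whenever $i+j+l>p$. This holds for large $p$. Take $i+j+l=p$. By \eqref{facts} and \eqref{two}, the terms $A(a_l,c_{ij})$ vanish. By \eqref{lin}, $k_{12}A_{ijl}$ and $k_{12}\beta_{ijl}$ are combinations of $1/k_1$ and $1/k_2$. Thus \eqref{three} takes the form
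\[
K^2\sum_s\frac{\eta_s}{k_s}+\Pi\sum_{s\ne s'}\frac{\zeta_{ss'}}{k_s(k_s+k_{s'})}=0
\]
with constants $\eta_s,\zeta_{ss'}$. The residue at $k_s=0$ gives $\zeta_{ss'}=-\eta_s$, and the left side then equals $\sum\eta_sk_s$. So all the constants vanish, and $\beta_{ijl}=\mathcal A_{ijl}=0$ for $i+j+l=p$. Setting $k_3=k_2$ in $\mathcal A_{p00}=0$, we obtain
\begin{equation}\label{p00}
k_{12}A_{p00}(k_1,k_2)=-k_2A_{00p}(k_2,k_2).
\end{equation}

Let $p\ge2$. Then \eqref{facts} and \eqref{two} give $A_{ijl}=0$ for $l\ge1$. Next, $\mathcal A_{ij0}=0$ gives $A_{ij0}=0$ for $i,j\ge1$, and \eqref{p00} gives $A_{p00}=A_{0p0}=0$. The induction therefore reaches $p=1$.

For $p=1$ we have $A_{001}=\ell_1(c_{00})=-1/(k_1k_2)$, so $k_{12}A_{100}=1/k_2$ and $k_{12}A_{010}=1/k_1$. By \eqref{lin},
\[
k_{12}A_{000}=\frac{\text{linear form}}{k_1k_2}-\frac{k_1^4+k_2^4}{k_1^2k_2^2\,k_{12}},\qquad
k_{12}\beta_{000}=\frac{\text{linear form}}{k_1k_2}.
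\]
Also $A(a_0,c_{00})$ is a constant multiple of $1/(k_1k_2)$. In \eqref{three} with $i=j=l=0$, the term $K^2k_{12}A_{000}$ thus has a pole along $k_1+k_2=0$, while every other term is regular at a generic point of that plane. This is a contradiction.
\end{proof}

\subsection{Cubic terms and the proof of Proposition \ref{B}}

By Lemmas~\ref{L1}--\ref{L3}, $F$ has the form \eqref{F}. Moreover $q_y=q_{x3}+f$, with $f$ bilinear in $U$ and $U_x$, and the linear part of $q_t$ is $9q_{x5}$. It remains to find $f$ and $q_t$.

Since $F_y$ is a total derivative, $2\ip qf+2buQ_x=C_x$ for a cubic form $C(U)$, and
\begin{equation}\label{J}
\partial^{-1}F_y=\lambda F_{xx}+b\lambda(2uu_{xx}-u_x^2)+Q_{xx}-3\ip{q_x}{q_x}+\tfrac43b^2u^3+C .
\end{equation}
The differential of $C$ vanishes where $q=0$. So $C=\ip q{\Gamma q}$ for a symmetric matrix $\Gamma$ linear in $U$, and
\begin{equation}\label{f}
f=(\Gamma-2bu)q_x+\tfrac12\Gamma_xq+X_xq
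\end{equation}
for a skew-symmetric matrix $X$ linear in $U$. Here and below we use the elementary fact that a polynomial vector orthogonal to a vector $q$ of independent variables is a skew-symmetric polynomial matrix times $q$.

Equations \eqref{pbkp} and \eqref{J} give $H=H_0+H_1$, where
\begin{gather*}
H_0=(5\lambda^2+5\lambda-1)u_{x4}+\alpha_1uu_{xx}+\alpha_2u_x^2+(\tfrac{20}3b^2+15b-15)u^3,\\
\alpha_1=10b(2\lambda+1)+15(\lambda-1),\qquad \alpha_2=5b(\lambda+2),\\
H_1=5(\lambda+2)Q_{xx}-15\ip{q_x}{q_x}+5C+15uQ .
\end{gather*}
In $F_t=H_y$ the terms that are present for $n=0$ cancel. This follows from Proposition~\ref{A} if $\lambda\ne0$ and is trivial if $\lambda=0$. What is left is
\begin{equation}\label{Qt}
2\ip q{q_t}=H_0'[Q_x]+H_{1y}-\lambda H_{1x3}-2buH_{1x},
\end{equation}
where $H_0'$ is the linearization of $H_0$ with respect to $u$.

Set $q=0$ in \eqref{Qt}, leaving $U_x,U_{xx},\dots$ free. The left side vanishes. The cubic part of each term on the right has the form $\ip{q_x}{\Theta_1q_{xx}+\Theta_2q_x}$, as follows:
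\[
\begin{array}{c|c|c}
\text{term}&\Theta_1&\Theta_2\\\hline
H_0'[Q_x]&6\alpha_1u&4\alpha_2u_x\\
H_{1y}&30(\lambda+1)(\Gamma-2bu)&5(2\lambda+1)(3\Gamma-4bu)_x\\
-\lambda H_{1x3}&-30\lambda(\Gamma+3u)&-30\lambda(\Gamma+3u)_x\\
-2buH_{1x}&-60b(\lambda+1)u&0
\end{array}
\]
Adding the rows and putting $\gamma=6\lambda-\frac43b(1-\lambda)$, we find
\begin{equation}\label{key}
2\ip{q_x}{(\Gamma-(2b+3)u)q_{xx}}+\ip{q_x}{(\Gamma-\gamma u)_xq_x}=0\qquad\text{whenever }q=0 .
\end{equation}
At $U=0$ this says $C(U_x)=\gamma u_x\ip{q_x}{q_x}$. Hence $C=\gamma uQ$, and we may choose $\Gamma$ to be the scalar matrix $\gamma u$. Then \eqref{key} becomes $(\gamma-2b-3)u\ip{q_x}{q_{xx}}=0$ for $q=0$.

If $\lambda=0$, then $\gamma-2b-3=-3$. The form $u$ is independent of the $q_i$, because it belongs to a different eigenvalue of $\Lambda$. Hence $n=0$ and $F=0$, which is the SK case.

In the other two cases $\gamma=6$ and $\gamma=0$ respectively, and \eqref{f} reads
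\[
f=3uq_x+\tfrac\gamma2u_xq+X_xq .
\]
This is System I or II, apart from the term $X_xq$. Let $\delta$ be the difference between $q_t$ and its value in \eqref{flows}, and let $g$ be the quadratic part of $\delta$. Subtract from \eqref{Qt} the same identity for System I or II. The cubic terms give
\[
2\ip qg=-30\ip{q_x}{(X_xq)_x}=30\ip q{X_{xx}q_x}.
\]
So $g=15X_{xx}q_x+Y_{x3}q$ for a skew-symmetric matrix $Y$ linear in $U$. The same subtraction in the quadratic terms of $q_{yt}=q_{ty}$ gives
\[
(\partial_t-9\partial^5)(X_xq)=(\partial_y-\partial^3)(15X_{xx}q_x+Y_{x3}q),
\]
where $\partial_y,\partial_t$ act by the linear flows. Collect the terms in $(U_{x3},U_{x3})$, $(U_{x4},U_{xx})$ and $(U_{x5},U_x)$. For all $v,v'\in V$ they give
\begin{gather*}
X(v)q(v)=0,\qquad Y(v)q(v')=15\big(X(v)q(v')+X(v')q(v)\big),\\
Y(v)=15X(v)-15X(Sv).
\end{gather*}
Polarizing the first identity gives $X(v)q(v')=-X(v')q(v)$. Since $q$ maps $V$ onto $\mathbb C^n$ and $qS=0$, it follows that $Y=0$ and $X(Sv)=0$. The third identity then gives $X=0$. Thus $(w,q)$ satisfies System I or II.

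The flow $w_t=H$ agrees with \eqref{flows}, because \eqref{pbkp} determines it. Hence $\delta_y=\delta_{x3}+3u\delta_x+\frac\gamma2u_x\delta$. If $\delta\ne0$, its part of lowest degree $p\ge2$ is annihilated by the linear part of $\partial_y-\partial^3$. On symbols of degree $p$ this operator has eigenvalues
\begin{equation}\label{inj}
\lambda_1k_1^3+\dots+\lambda_pk_p^3-(k_1+\dots+k_p)^3\not\equiv0,
\end{equation}
where the $\lambda_i$ are eigenvalues of $\Lambda$. It is therefore injective, and $\delta=0$.

Finally, suppose that $u$ is a combination of the $q_i$. Then $\lambda=1$, and the equation for $q$ gives $u_y=(u_{xx}+3u^2)_x$. Hence $Q=\frac32u^2$ and $n=1$. This proves Proposition~\ref{B}.\qed

\subsection{Linear superposition solutions of the pBKP hierarchy}

The classification shows that the superposition in Proposition~\ref{k2} is the only one of KdV type.

\begin{prop}\label{C}
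Suppose that $F\neq0$ in a KdV-type decomposition, and that its $y$-flow is a direct sum of $p\ge2$ independent systems, on each of which $\ell$ is nonzero. Write $u=u_1+\dots+u_p$ accordingly. Then $p=2$, and $u_{iy}=(u_{ixx}+3u_i^2)_x$ for $i=1,2$.
\end{prop}

\begin{proof}
Neither $F$ nor $\partial^{-1}F_y$ contains products of variables from different summands. By \eqref{J}, the cubic part of $\partial^{-1}F_y$ is $3u^3+\gamma uQ$. For System II this is $3u^3$, which contains such products. For System I it is $6u(F_1+\dots+F_p-u^2)$, where $F_i$ is the quadratic part of $F$ on the $i$th summand. The term $u_1u_2u_3$ excludes $p\ge3$. The remaining mixed terms are $6u_2(F_1-3u_1^2)$ and $6u_1(F_2-3u_2^2)$, so $F_i=3u_i^2$.
\end{proof}

\noindent\textbf{Remarks.}
1. This superposition holds at every order. In System I with $n=1$, put $u=u_1+u_2$ and $q=\sqrt{3/2}\,(u_1-u_2)$. The $y$-flow becomes the two KdV equations of Proposition~\ref{C}. The flow $\partial_m$ has linear part $(\mu u_{xm},q_{xm})$ for some number $\mu$. The quadratic terms of $[\partial_y,\partial_m]q=0$ show that $k_1k_2$ divides $\mu k_1^m+k_2^m-(k_1+k_2)^m$, so $\mu=1$. The difference between $\partial_m$ and the pair of $m$th-order KdV flows is then a symmetry without linear part, and it vanishes by \eqref{inj}. This is the superposition part of the conjecture in \cite{HL2}. It reflects the splitting $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ in type D (compare \cite{LWZ}), and we claim no novelty for it.

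2. System I with $n\ge2$ and System II with $n\ge1$ cannot be decoupled by a linear change of variables. A summand on which $\ell$ vanishes would be absent from both $u$ and $Q$, which is impossible. If there is no such summand, Proposition~\ref{C} forces System I with $Q=\frac32(u_1-u_2)^2$, so $n=1$.

3. Propositions A, D and G of \cite{HL2} use the triangular coupling
\[
v_y=v_{x3}+av_x^2,\qquad w_y=u_{xx}+3u^2-2auv_x+\tfrac23a^2v_x^2 .
\]
It is not a further case. In the variables $u_1=av_x/3$ and $u_2=u-u_1$ it is the pair of equations in Proposition~\ref{C}.

\section{Conclusions and discussions}

Every KdV-type decomposition of the pBKP equation projects linearly onto the SK equation, the vector KdV system (or its scalar restriction) or the vector Hirota--Satsuma system. In particular, the potential can only have dispersion coefficient $0$, $1$ or $-\frac12$ in the $y$-direction. For the components that affect it, a diagonal dispersion matrix and orthogonal invariance are consequences of the pBKP equation. Both vector families are given at all orders by \eqref{flows}. Thus, after the inactive components are removed, a $y$-dependent KdV-type decomposition of the fifth-order equation always extends to the whole hierarchy.

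The classification concerns the class \eqref{dec}. It does not cover additional lower-order terms in the equation for $U_y$, fields of other weights, or non-polynomial flows. The Sharma--Tasso--Olver and Svinolupov--Sokolov decompositions of \cite{HL1} show that these wider classes contain other examples. It would be interesting to classify their multi-component versions, and to find the analogues of the recursion \eqref{rec} for the KP and CKP equations.

\end{document}
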